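\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\dA}{\,\mathrm{dA}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\title{Zero area of the intersection of nested little Julia sets, without punctures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Petersen proved that the little filled-in Julia sets around the critical value of an infinitely renormalizable quadratic polynomial intersect in a set of zero area. We deduce this from the Schwarz lemma, Koebe's $1/4$-theorem and one identity for the map $w\mapsto w^2$.
\end{abstract}

\section{Introduction}

In September of this year Ye \cite{Ye} showed that Sullivan's no wandering domains theorem \cite{Sullivan} can be proved by keeping track of hyperbolic area. Puncture the sphere along many periodic cycles. One application of the map then loses only a bounded amount of hyperbolic area, however many the punctures. But applied to the forward orbit of a set which wanders injectively, the map loses the whole first term of the orbit. So that set has bounded hyperbolic area.

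Petersen \cite{Petersen} applied this to the intersection $K_\infty$ of the nested little filled-in Julia sets of an infinitely renormalizable quadratic polynomial, and found that $K_\infty$ has zero area. Lim \cite{Lim} has extended the result to wandering continua in Julia sets of entire maps of finite type. He also points out that, for rational maps, the underlying statement on wandering subsets of the Julia set follows from Sullivan's quasiconformal argument. A version for locally defined maps is due to Prochorov, Rempe and Waterman \cite{PRW}, who puncture at preimages of boundary points instead of at periodic points.

All these area arguments rest on the uniformization of punctured spheres and on the Gauss--Bonnet theorem. The proofs in \cite{Petersen} and \cite{Lim} further need the density of periodic points in the Julia set and the blow-up of the metric where punctures accumulate. They also need to know beforehand that $K_\infty$ lies in the Julia set, which is itself a case of the no wandering domains theorem.

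The proof below uses none of these results. It keeps Ye's cancellation along a wandering orbit, but carries it out in the disks which renormalization already provides. In Riemann coordinates on these disks every renormalization is the map $w\mapsto w^2$, so the loss of area can be computed in one line. That computation is classical; see \cite{IN} for self-maps of the disk which almost preserve hyperbolic area in general. The last step is a translation argument familiar from real analysis, compare \cite{Brezis}. It treats the interior and the boundary of $K_\infty$ at once.

We recall the definitions, see \cite{DH} and \cite[Chapter 7]{McM}. By a \emph{disk} we mean a domain in $\C$ conformally isomorphic to $\D$. A \emph{quadratic-like map} is a proper holomorphic map $f:U\to U'$ of degree $2$ between disks $U\subset\subset U'$. Its \emph{filled-in Julia set} $K_f=\bigcap_{m\ge0}f^{-m}(U)$ is compact, and is connected exactly when it contains the critical point. In that case the restrictions
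\begin{equation}\label{restrictions}
f: f^{-m}(U)\longrightarrow f^{-m}(U'),\qquad m\ge 0,
\end{equation}
are quadratic-like too, because the preimage of a disk containing the critical value is a disk. They all have filled-in Julia set $K_f$, and their domains decrease to $K_f$.

The polynomial $Q_c(z)=z^2+c$ is \emph{infinitely renormalizable} if there are periods $N_1<N_2<\cdots$ and quadratic-like restrictions $f_k=Q_c^{N_k}:U_k\to U_k'$ with connected filled-in Julia sets $K_{f_1}\supset K_{f_2}\supset\cdots$. The standing conventions, which hold in \cite{Petersen} as well, are that
\begin{enumerate}[(a)]
\item the critical value of $f_k$ is $c$;
\item two of the sets $Q_c^j(K_{f_k})$, $0\le j<N_k$, can meet only in periodic points.
\end{enumerate}
Write $K_\infty=\bigcap_k K_{f_k}$, and let $\Area$ be Lebesgue measure, with area element $\mathrm{dA}$.

\begin{theorem}[Petersen]\label{main}
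For every infinitely renormalizable $Q_c$,
$$
\Area(K_\infty)=0.
$$
\end{theorem}

For a disk $U$ with Riemann map $\phi:U\to\D$, the hyperbolic density and the hyperbolic area of a Borel set $E\subset U$ are
$$
\rho_U=\frac{|\phi'|}{1-|\phi|^2},\qquad A_U(E)=\int_E\rho_U^2\dA .
$$
They do not depend on the choice of $\phi$. The Schwarz lemma and Koebe's $1/4$-theorem \cite[Chapter I]{CG} say respectively that
\begin{align}
\rho_{U'}(z)&\le\rho_U(z) &&\text{if } z\in U\subset U', \label{schwarz}\\
\rho_U(z)&\ge\frac1{4|z-a|} &&\text{if } z\in U,\ a\in\C\setminus U. \label{koebe}
\end{align}

Say that a set $E$ \emph{wanders injectively} under a map $f$ if the sets $f^j(E)$, $j\ge0$, are pairwise disjoint and every $f^j$ is injective on $E$.

\begin{lemma}\label{area}
Let $f:U\to U'$ be quadratic-like. If a Borel set $E\subset K_f$ wanders injectively under $f$, then $A_U(E)\le\pi$.
\end{lemma}

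\begin{proof}
Take Riemann maps $\phi$ of $U$ and $\psi$ of $U'$ which vanish at the critical point and at the critical value respectively. Then $\psi\circ f\circ\phi^{-1}$ is a Blaschke product of degree $2$ with a double zero at $0$. So after rotating $\psi$ we have $\psi\circ f=\phi^2$. The identity
$$
\frac1{(1-r^2)^2}=\frac{4r^2}{(1-r^4)^2}+\frac1{(1+r^2)^2},
$$
taken at $r=|\phi|$ and multiplied by $|\phi'|^2$, therefore gives
\begin{equation}\label{loss}
\rho_U^2\le(\rho_{U'}\circ f)^2\,|f'|^2+|\phi'|^2 .
\end{equation}
The map $f$ is injective on $W=\bigcup_{j\ge0}f^j(E)$, which is the disjoint union of $E$ and $f(W)$. Integrate \eqref{loss} over $W$, using $\int_U|\phi'|^2\dA=\Area(\D)=\pi$ and then \eqref{schwarz}:
$$
A_U(E)+A_U(f(W))=A_U(W)\le A_{U'}(f(W))+\pi\le A_U(f(W))+\pi .
$$
The term $A_U(f(W))$ is finite, because $f(W)$ lies in the compact set $K_f\subset U$, so it cancels.
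\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $E$ be $K_\infty$ with the countably many periodic and preperiodic points of $Q_c$ removed. We first check that $E$ wanders injectively under $Q_c$, and hence under every iterate of $Q_c$. Since $N_k\to\infty$, the sets $Q_c^j(E)$ are pairwise disjoint by (b). Moreover $f_k$ is the composition of the proper maps
$$
U_k\xrightarrow{\ Q_c^{N_k-1}\ }Q_c^{N_k-1}(U_k)\xrightarrow{\ Q_c\ }U_k' .
$$
By (a) the middle domain contains $0$, so the second map has degree $2$ and the first has degree $1$. As $k$ is arbitrary, every iterate of $Q_c$ is injective on $E$.

Now fix $D>\operatorname{diam}K_\infty$, let $n\ge1$, and put
$$
t=D/n,\qquad S=\{z\in K_\infty \mid z+t\notin K_\infty\}.
$$
If $z\in K_\infty$ then $z+nt\notin K_\infty$, so $z+jt\in S$ for some $0\le j<n$. Thus $n$ translates of $S$ cover $K_\infty$.

To estimate the area of $S$, choose $k$ with $\Area(K_{f_k}\setminus K_\infty)<t^2$. Then choose a restriction $f:U\to U'$ of $f_k$ as in \eqref{restrictions} with $\Area(U\setminus K_\infty)<t^2$. Lemma~\ref{area} gives $A_U(K_\infty)=A_U(E)\le\pi$.

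The points $z\in S$ with $z+t\in U$ lie in a translate of $U\setminus K_\infty$, so they form a set of area less than $t^2$. At the other points of $S$ we have $\rho_U\ge1/(4t)$ by \eqref{koebe}, so these form a set of area at most $16t^2A_U(K_\infty)\le16\pi t^2$. Therefore
$$
\Area(K_\infty)\le n\Area(S)\le n(1+16\pi)t^2=\frac{(1+16\pi)D^2}{n},
$$
and it remains to let $n\to\infty$.
\end{proof}

\begin{remark}
The exact loss in \eqref{loss} is $|\phi'|^2/(1+|\phi|^2)^2$, whose integral over $U$ is $\pi/2$. Our metric has curvature $-4$. In curvature $-1$ the total loss becomes $2\pi$, the constant which \cite[Lemma~1]{Petersen} obtains from Gauss--Bonnet as the cost of one puncture. Here it appears as the area of a hemisphere.
\end{remark}

\end{document}
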